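# Endpoint global well-posedness for the two-dimensional Zakharov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Zakharov system on any flat two-dimensional torus is globally well-posed in $H^{1/2}\times L^2\times H^{-1}$ when the Schrödinger mass is below that of the ground state. This settles the endpoint left open by J. Wang, who proved global well-posedness for $s>1/2$ and constructed small blow-up solutions for $s<1/2$. We also obtain polynomial bounds at the endpoint, improve the growth exponent for every $s\in(1/2,1)$, and show that $H^{1/2}$ blow-up solutions concentrate the ground-state mass. The proof applies equally to the plane and to cylinders. It replaces the $I$-method energies by the Moreau–Yosida regularization of the Hamiltonian.

## 1. Introduction

Let $Z=\mathbb R^2/\Gamma$ with $\Gamma$ a discrete subgroup, so that $Z$ is a flat torus, a cylinder or the plane. We study
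$$
iu_t+\Delta u=nu,\qquad n_{tt}-\Delta n=\Delta|u|^2,
$$
with $n$ real and data $(u_0,n_0,n_1)\in H^s\times L^2\times DL^2$, where $D=\sqrt{-\Delta}$. On a torus, $DL^2$ is the mean-zero subspace of $H^{-1}$. If $n_1$ has mean $\omega$, one reduces to this case by passing to $(e^{i\omega t^2/2}u,\ n-\omega t)$.

With $w=n+iD^{-1}n_t$ the system becomes
$$
iu_t+\Delta u=nu,\qquad iw_t-Dw=D|u|^2,\qquad n=\operatorname{Re}w. \tag{1.1}
$$
Its mass and Hamiltonian are
$$
M(u)=\|u\|_2^2,\qquad \mathcal H(u,w)=\|\nabla u\|_2^2+\tfrac12\|w\|_2^2+\int n|u|^2 .
$$
Let $Q$ be the positive radial ground state of $-\Delta Q+Q=Q^3$ on $\mathbb R^2$.

### Previous results

For $s=1$, solutions are global if $M(u_0)\le M(Q)$, and blow-up occurs at masses arbitrarily close to $M(Q)$. This is due to Glangetas–Merle [6] on the plane and Kishimoto–Maeda [11] on the torus. Kishimoto [9] proved local well-posedness on rectangular tori for $1/2\le s\le1$.

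For $s<1$ and $M(u_0)<M(Q)$, global well-posedness on the plane was proved for $s>3/4$ by Fang–Pecher–Zhong [3] and for $s>2/3$ by Pecher [13]. Kishimoto [10] reached $s>9/14$, both on the plane and on rectangular tori.

The best periodic result is due to Wang [14]. On rectangular tori he proved global well-posedness for $1/2<s<1$ and $M(u_0)<M(Q)$, with
$$
\|u(t)\|_{H^s}+\|w(t)\|_2\lesssim_\varepsilon(1+|t|)^{\frac{1-s}{2s-1}+\varepsilon}. \tag{1.2}
$$
For each $s<1/2$ he constructed distributional solutions with arbitrarily small data that blow up in finite time. He left open the case $s=1/2$, where the exponent in (1.2) diverges.

### New results

By a *solution* we mean a solution of (1.1) which, locally in time, belongs to the Bourgain space $X^{1/2,\beta}\times Y^\beta$ of Section 3 for some $\beta>1/2$. On rectangular tori these coincide with the solutions of [9, 14], because Bourgain spaces with $\beta>1/2$ embed in the uniqueness classes used there. Put
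$$
\alpha=\alpha(s)=\frac{2(1-s)}{3s-1}.
$$

**Theorem 1.** *Let $1/2\le s<1$ and $(u_0,w_0)\in H^s(Z)\times L^2(Z)$, with $M(u_0)<M(Q)$. Then (1.1) has a unique global solution. It lies in $C(\mathbb R;H^s\times L^2)$ and, on bounded time intervals, is a locally Lipschitz function of the data. For every $\varepsilon>0$,*
$$
\|u(t)\|_{H^s}^{1/s}+\|w(t)\|_2\le C(1+|t|)^{\alpha+\varepsilon}.
$$
*The constant depends only on $Z$, $s$, $\varepsilon$, the gap $M(Q)-M(u_0)$ and the norm of the data.*

At $s=1/2$ this gives $\|u(t)\|_{H^{1/2}}\lesssim(1+|t|)^{1+\varepsilon}$ and $\|w(t)\|_2\lesssim(1+|t|)^{2+\varepsilon}$. By Wang's examples, the range $s\ge1/2$ is optimal on rectangular tori. For every $1/2<s<1$ we have $\alpha<\frac{1-s}{2s-1}$, so (1.2) is improved throughout its range. On the plane, with wave data in $L^2$, the theorem lowers the threshold $9/14$ of [10] to $1/2$.

**Theorem 2.** *Let $(u_0,w_0)\in H^{1/2}(Z)\times L^2(Z)$ have arbitrary mass, and suppose the maximal existence time $T^*$ is finite. Let $r:[0,T^*)\to(0,1]$ be nonincreasing, with $r(t)/\sqrt{T^*-t}\to\infty$ as $t\uparrow T^*$. Then*
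$$
\limsup_{t\uparrow T^*}\ \sup_{y\in Z}\int_{B(y,r(t))}|u(t,x)|^2\,dx\ge M(Q).
$$

This is an analogue of the Merle–Tsutsumi theorem [12] for the nonlinear Schrödinger equation. For the Zakharov system, concentration was known in the energy space [6, 11], and on the plane for $s$ close to $1$; see [4] for radial data with $s>16/17$.

We do not treat $M(u_0)=M(Q)$ in Theorem 1, and we do not claim that $\alpha$ is optimal.

### Method

The earlier proofs use the $I$-method [2], with multilinear correction terms in [10, 14]. We use instead
$$
E=\min_{g\in H^1}\big\{\kappa^2\|u-g\|_2^2+\mathcal H(g,w)\big\}.
$$
The minimizer is $v=\kappa^2(-\Delta+n+\kappa^2)^{-1}u$, and there is an exact identity
$$
E'=\int n_t\,(|v|^2-|u|^2).
$$
Both $v$ and $u-v$ solve the linear Schrödinger equation with potential $n$, up to a small error. A trilinear estimate therefore controls $E'$, and no correction terms are needed.

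Using resolvents, and summing over $\kappa$ to recover Sobolev norms, is inspired by work of Killip, Vişan and Zhang on integrable equations [7, 8]. The estimates of Section 2 are variants of those of Bejenaru–Herr–Holmer–Tataru [1] and Kishimoto [9], and use their counting and angular decomposition techniques. We prove the forms we need.

## 2. A convolution estimate

Let $\Lambda\subset\mathbb R^2$ be the dual group of $Z$, with its Haar measure. The only geometric fact about $\Lambda$ that we use is that every unit square meets it in measure $O(1)$.

Let $L_0,L_1,L_2\ge1$, and denote these numbers in increasing order by $L_{\min}\le L_{\rm med}\le K$. Let $f_0,f_1,f_2\in L^2(\mathbb R\times\Lambda)$ be nonnegative. Assume that $f_0$ is supported in $|\tau+|k||\le L_0$, and $f_j$ in $|\tau+|k|^2|\le L_j$ for $j=1,2$. Set
$$
I=\int f_0(\tau_0,q)f_1(\tau_1,l)f_2(\tau_2,p)\,d\tau_0\,d\tau_1\,dq\,dl,\qquad \tau_2=\tau_0+\tau_1,\quad p=q+l .
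$$

**Lemma 2.1.** *Let $R\ge1$. The estimate*
$$
I\lesssim L_{\min}^{1/2}\,\Phi\,\|f_0\|_2\|f_1\|_2\|f_2\|_2 \tag{2.1}
$$
*holds with:*

- **(a)** $\Phi=K^{1/4}$, *if $f_0$ is supported in $|q|\ge K$;*
- **(b)** $\Phi=L_{\rm med}^{1/4}R^{1/2}$, *if some $f_j$ is supported in $|k|\le R$;*
- **(c)** $\Phi=K^{1/4}(1+L_{\rm med}/R)^{1/2}$, *if $f_0$ is supported in $R\le1+|q|<2R$;*
- **(d)** $\Phi=K^{1/4}(L_{\rm med}^{1/4}+\log 2K)$, *in all cases.*

*Proof.* Call a point admissible if the integrand does not vanish there. At such points
$$
\Omega:=|p|^2-|l|^2-|q|\quad\text{satisfies}\quad|\Omega|\le3K. \tag{2.2}
$$
We use three consequences of the Cauchy–Schwarz inequality.

**(L)** Suppose a function of $(\tau_1,l)$ and a function of $(\tau_2,p)$ differ by $O(h)$ at admissible points. Then we may assume that both take values in one interval of length $O(h)$. Indeed, decompose into intervals of length $h$; each piece interacts with $O(1)$ others. Likewise, if one spatial support lies in a disc of radius $O(R)$, we may assume that all three do.

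**(C1)** Fix the space-time frequency of a factor with $L_j=K$. If the admissible spatial frequencies of another factor can always be covered by $J$ unit squares, then (2.1) holds with $\Phi=J^{1/2}$. This is because the remaining time frequency lies in an interval of length $2L_{\min}$.

**(C2)** Put $g_j(k)=\|f_j(\cdot,k)\|_{L^2(\mathbb R)}$. Integrating in the time frequencies gives $I\lesssim L_{\min}^{1/2}S$, where $S=\iint g_0(q)g_1(l)g_2(p)$ is taken over admissible $(q,l)$. If for each $q$ the admissible $l$ can be covered by $J$ unit squares, then $S\lesssim J^{1/2}\prod\|g_j\|_2$.

Below, $e=q/|q|$ and $e^\perp$ is a unit vector orthogonal to $e$.

*Proof of (a).* Put $\rho=|p|+|l|\ge|q|$ and $d=|p|-|l|$, and write $p+l=xe+ye^\perp$. Since $x|q|=d\rho=|p|^2-|l|^2$, (2.2) gives $|x|,|d|\le4$. By the parallelogram law,
$$
y^2=\rho^2-|q|^2+O(1).
$$
By (L) we may assume $|p|,|l|=j+O(1)$ for a fixed $j$. If $j\lesssim1$, (C2) applies with $J\lesssim1$. So let $j$ be large.

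For $h=K,2K,4K,\dots$ let
$$
U_h=\{q:\ h\le K+|2j-|q||<2h\},
$$
and let $S_h$ be the part of $S$ with $q\in U_h$. There $h\lesssim j$ and $0\le\rho-|q|\lesssim h$. Hence
$$
\rho(d-1)=\Omega-(\rho-|q|)=O(h),
$$
that is, $|p|-1=|l|+O(h/j)$. By (L), in estimating $S_h$ we may confine $\rho$ to an interval of length $O(h/j)$. For fixed $q$, the number $y^2$ then lies in an interval of length $O(h)$. So $y$ lies in two intervals of length $O(h^{1/2})$.

If $h\ge C_0K$ with $C_0$ large, then $\rho-|q|\sim h$ and $y^2\gtrsim jh\gtrsim h^2$. In that case the two intervals have length $O(1)$. Thus for every $h$, (C2) gives
$$
S_h\lesssim K^{1/4}\|g_0\|_{L^2(U_h)}\|g_1\|_2\|g_2\|_2. \tag{2.3}
$$

This handles the $O(1)$ values $h<C_0K$. To sum the others, let $\vartheta$ be the angle between $p$ and $-l$. From $\rho^2-|q|^2=2|p||l|(1-\cos\vartheta)$ we get $\vartheta\sim\vartheta_h:=(h/j)^{1/2}$.

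Divide the plane into equal sectors whose aperture is a small multiple of $\vartheta_h$. We need only consider $-l\in V$ and $p\in V'$, where the sectors $V,V'$ have angular distance $\sim\vartheta_h$. Then $q=p+(-l)$ lies in the set $U_{h,V}$ of points of $U_h$ within angle $O(\vartheta_h)$ of $V$.

As $(h,V,V')$ varies, the sets $U_{h,V}$ have bounded overlap. So do the product sets $V\times V'$, since the angle determines $h$ up to a constant factor. Apply (2.3) to each triple. By Cauchy–Schwarz, the total is at most a constant times
$$
K^{1/4}\Big(\sum\|g_0\|_{L^2(U_{h,V})}^2\Big)^{1/2}\Big(\sum\|g_1\|_{L^2(-V)}^2\|g_2\|_{L^2(V')}^2\Big)^{1/2}\lesssim K^{1/4}\prod\|g_j\|_2 .
$$

*Proof of (b).* Suppose first that all three spatial supports lie in discs of radius $O(R)$, and that $1+|q|\ge R$. We claim that (2.1) holds with
$$
\Phi^2=\min(R^2,\ R+L_{\rm med}). \tag{2.4}
$$
The bound $R^2$ is immediate from (C1), so assume $R\ge2$.

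If $L_0=K$, fix $(\tau_0,q)$. Then $|p|^2-|l|^2=-\tau_0+O(L_{\rm med})$ confines $l$ to a strip of width $O(L_{\rm med}/R)$. Its intersection with the disc is covered by $O(R+L_{\rm med})$ unit squares.

If $L_2=K$, fix $(\tau_2,p)$. Then $|l|^2=-\tau_2-|q|+O(L_{\rm med})$ confines $l$ to an annulus of area $O(R+L_{\rm med})$. A unit grid square meeting the annulus either lies inside it or meets a boundary circle. A circle has length $O(R)$ inside a disc of radius $O(R)$. So again $O(R+L_{\rm med})$ squares suffice. The case $L_1=K$ is the same, with $p$ in place of $l$. This proves (2.4).

The right side of (2.4) is at most $2RL_{\rm med}^{1/2}$. To get (b), split $f_0$ into the part with $1+|q|\ge R$ and dyadic shells $1+|q|\sim R'<R$. Apply (L) and (2.4) to each part, and sum the geometric series.

*Proof of (c).* If $R\le C_1K^{1/2}$, use (L) and (2.4). If $R\ge2K$, use (a). So assume $C_1K^{1/2}<R<2K$ with $C_1$ large, and put $L'=R+L_{\rm med}\lesssim K$. It suffices to obtain $J\lesssim K^{1/2}L'/R$ in (C1) or (C2).

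Now write $l=xe+ye^\perp$. By (2.2), $2x|q|+|q|^2=|p|^2-|l|^2=O(K)$. Hence
$$
x=-\tfrac12|q|+O(K/R),\qquad |x|\sim R,\qquad x^2=\tfrac14|q|^2+O(K). \tag{2.5}
$$

Suppose $L_0=K$. By (L), confine $|l|^2$ to an interval of length $O(K)$, and fix $(\tau_0,q)$. By (2.5), $y$ lies in two intervals of length $O(K^{1/2})$. As in (b), $x$ lies in an interval of length $O(L_{\rm med}/R)$. So (C1) applies.

Suppose $L_2=K$. Then $\tau_2=-|l|^2+O(L')$, so by (L) we may confine $|l|^2$ to an interval of length $O(L')$. Fix $q$. By (2.5), each of $x$ and $y$ lies in a union of $O(K^{1/2})$ unit intervals. There are two regions.

- Let $|y|\le L'$. For $y$ in a given unit interval, $x^2$ lies in an interval of length $O(L')$. So $x$ lies in an interval of length $O(L'/R)$.
- Let $|y|>L'$. For $x$ in a given unit interval, $y^2$ lies in an interval of length $O(L')$. So $y$ lies in two intervals of length $O(1)$.

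Thus (C2) applies. The case $L_1=K$ is the same, using $\tau_1=-|p|^2+O(L')$ and $p=(x+|q|)e+ye^\perp$ in place of $l$.

*Proof of (d).* Use (b) for $|q|\le K^{1/2}$, (a) for $|q|\ge K$, and (c) on the dyadic shells between. For those shells,
$$
\sum_{K^{1/2}\lesssim R\lesssim K}(1+L_{\rm med}/R)^{1/2}\lesssim\log2K+L_{\rm med}^{1/4}.\qquad\square
$$

## 3. Estimates on the time scale $A^{-2}$

Let $A\ge1$ be a parameter. **All implicit constants are independent of $A$.** With $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$, put
$$
\lambda(k)=\langle k/A\rangle,\qquad |f|_\sigma=\|\lambda^\sigma\hat f\|_2 .
$$
Using a tilde for the space-time Fourier transform, define
$$
\|\phi\|_{X^{\sigma,\beta}}=A\Big\|\lambda^\sigma\Big\langle\frac{\tau+|k|^2}{A^2}\Big\rangle^\beta\tilde\phi\Big\|_2,\qquad
\|w\|_{Y^\beta}=A\Big\|\Big\langle\frac{\tau+|k|}{A^2}\Big\rangle^\beta\tilde w\Big\|_2 .
$$
As sets, these spaces do not depend on $A$. The norms are the $H^\beta$ norms of $e^{-it\Delta}\phi$ and $e^{itD}w$ in the variable $A^2t$.

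Fix $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and let $\eta_A(t)=\eta(A^2t)$. For $1/2<\beta<1$ we use the following standard facts about $H^\beta(\mathbb R)$; see [5, Lemma 2.1] for the Duhamel estimate. Elements of $X^{\sigma,\beta}$ are continuous in time, $\sup_t|\phi(t)|_\sigma\lesssim\|\phi\|_{X^{\sigma,\beta}}$, and
$$
\Big\|\eta_A\Big(e^{it\Delta}f-i\int_0^te^{i(t-t')\Delta}F\,dt'\Big)\Big\|_{X^{\sigma,\beta}}\lesssim|f|_\sigma+A^{-2}\|F\|_{X^{\sigma,\beta-1}} . \tag{3.1}
$$
The same holds for $Y^\beta$ and $e^{-itD}$. For fixed $\chi\in C_c^\infty$ and any interval $J$,
$$
\|\chi(A^2t)w\|_{Y^\beta}+\|1_Jw\|_{Y^{1-\beta}}\lesssim\|w\|_{Y^\beta}. \tag{3.2}
$$

### Trilinear estimates

Let $\mathcal T(w,\phi,\psi)=A^2\iint w\phi\bar\psi\,dx\,dt$. Under the pairing $A^2\iint$, the dual of $X^{\sigma,\beta}$ is $X^{-\sigma,-\beta}$, and the dual of $Y^\beta$ is $Y^{-\beta}$.

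Decompose $w,\phi,\psi$ into pieces on which the modulation weights $\langle\cdot/A^2\rangle$ lie in dyadic intervals $[\ell_j,2\ell_j)$. Decompose $\phi$ and $\psi$ further according to $\lambda\in[\mu_j,2\mu_j)$, $j=1,2$. Let $\mu_+$ and $\mu_-$ be the larger and smaller of $\mu_1,\mu_2$. Only wave frequencies $|q|\le4A\mu_+$ contribute.

Call $(\mu_1,\mu_2)$ *separated* if $\mu_+\ge16\mu_-$. In that case $|\Omega|\ge A^2\mu_+^2/2$, so (2.2) forces
$$
\ell_{\max}\gtrsim\mu_+^2. \tag{3.3}
$$

Apply Lemma 2.1 with $L_j=2A^2\ell_j$. For pieces of norm one in $Y^0$ and $X^{0,0}$, parts (d), (b) and (c) give, respectively,
$$
|\mathcal T(w,\phi,\psi)|\lesssim A\,\ell_{\min}^{1/2}\ell_{\rm med}^{1/4}\ell_{\max}^{1/4}\log(2\ell_{\max}), \tag{3.4}
$$
$$
|\mathcal T(w,\phi,\psi)|\lesssim A\,\mu_-^{1/2}\,\ell_{\min}^{1/2}\ell_{\rm med}^{1/4}, \tag{3.5}
$$
$$
|\mathcal T(Dw,\phi,\psi)|\lesssim\big(A^{3/2}\mu_++A^2\mu_+^{1/2}\big)\,\ell_{\min}^{1/2}\ell_{\rm med}^{1/2}\ell_{\max}^{1/4}. \tag{3.6}
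$$
For (3.6) we multiplied the bound in (c) by $R$ and summed over dyadic $R\lesssim A\mu_+$. All three bounds are symmetric in $\phi$ and $\psi$.

**Lemma 3.1.** *Let $1/2<\beta<3/4$ and $|\sigma|<2-2\beta$. Then*
$$
\|w\phi\|_{X^{\sigma,\beta-1}}+\|\bar w\phi\|_{X^{\sigma,\beta-1}}\lesssim A\|w\|_{Y^\beta}\|\phi\|_{X^{\sigma,\beta}}, \tag{3.7}
$$
$$
\|D(\bar\phi\psi)\|_{Y^{\beta-1}}\lesssim A^2\|\phi\|_{X^{1/2,\beta}}\|\psi\|_{X^{1/2,\beta}}. \tag{3.8}
$$

*Proof.* By duality, (3.7) is a bound for $\mathcal T$ with spatial exponents $\pm\sigma$ and modulation exponents $\beta,\beta,1-\beta$ in some order. In any order, the modulation weights are at least $\ell_{\min}^\beta\ell_{\rm med}^\beta\ell_{\max}^{1-\beta}$. The spatial weights cost at most $(\mu_+/\mu_-)^{|\sigma|}$.

For pairs that are not separated, use (3.4). The sums over the $\ell_j$ converge because $\beta>1/2$ and $1-\beta>1/4$. Then sum over $\mu_1\sim\mu_2$ by Cauchy–Schwarz.

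For separated pairs, use (3.5) and (3.3). Summing over the $\ell_j$ leaves the factor
$$
A\,(\mu_+/\mu_-)^{|\sigma|}\mu_-^{1/2}\mu_+^{2\beta-2}\le A\,\mu_+^{\max(|\sigma|,1/2)+2\beta-2}.
$$
The exponent is negative, so this is summable over $\mu_1,\mu_2$.

In (3.8) the derivative costs $A\mu_+=A(\mu_1\mu_2)^{1/2}(\mu_+/\mu_-)^{1/2}$. So the same computation applies with $|\sigma|=1/2$. $\square$

From now on fix $s\in[1/2,1)$ and $0<\delta<1/100$ with $s\le1-3\delta$. Put
$$
a=\tfrac12+\delta,\qquad b=\tfrac34-\delta .
$$
The *allowed pairs* are $(\sigma,b)$ with $|\sigma|\le1/2$, and $(\sigma,a)$ with $|\sigma|\le1-3\delta$. Estimate (3.7) holds uniformly for these.

**Lemma 3.2.** *For fixed real $\sigma$, both $|\mathcal T(Dw,\phi,\psi)|$ and $|\mathcal T(Dw,\psi,\phi)|$ are at most $C\|w\|_{Y^b}$ times*
$$
\begin{aligned}
&\|\phi\|_{X^{\sigma,a}}\big(A^{3/2}\|\psi\|_{X^{1-\sigma,a}}+A^2\|\psi\|_{X^{1/2-\sigma,a}}\big)\\
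&\qquad+\|\phi\|_{X^{3\delta,b}}\big(A^{3/2}\|\psi\|_{X^{3\delta,b}}+A^2\|\psi\|_{X^{3\delta-1/2,b}}\big).
\end{aligned}
$$

*Proof.* Use (3.6). Since $b\ge a>1/2$, the pairs that are not separated give the first line, by Cauchy–Schwarz in $\mu_1\sim\mu_2$.

For separated pairs use the exponent $b$ on all three factors. By (3.3), the sum over the $\ell_j$ gains $\mu_+^{2(1/4-b)}=\mu_+^{2\delta-1}$. If $\mu_2$ denotes the frequency of $\psi$, the remaining factor is
$$
\big(A^{3/2}+A^2\mu_+^{-1/2}\big)\mu_+^{2\delta}\le\big(A^{3/2}+A^2\mu_2^{-1/2}\big)(\mu_1\mu_2)^{3\delta}\mu_+^{-\delta}.
$$
Summing gives the second line. $\square$

### Local theory

Call a solution *regular* if it lies in $C_t(H^{3/2}\times H^1)$. By (1.1), it then lies in $C^1_t(H^{-1/2}\times L^2)$.

**Proposition 3.3.** *For all sufficiently small $c=c(Z,\delta)>0$ the following holds. Suppose*
$$
\|w_0\|_2+|u_0|_{1/2}^2\le cA. \tag{3.9}
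$$

*(i) There is a solution on $J_A=[-A^{-2},A^{-2}]$, with an extension satisfying $\|w\|_{Y^b}+\|u\|_{X^{1/2,b}}^2\lesssim cA$. If $u_0\in H^s$, then $u\in X^{s,a}$ and the dependence on the data is locally Lipschitz in $H^s\times L^2$. If the data lie in $H^{3/2}\times H^1$, the solution is regular.*

*(ii) Let this solution be regular, and let $J\subset J_A$ be a closed interval containing $0$. Suppose $\phi,f\in C(J;H^1)$ satisfy $i\phi_t+\Delta\phi=n\phi+f$. Then $\phi$ has one extension to $\mathbb R$ such that, for all allowed pairs $(\sigma,\beta)$,*
$$
\|\phi\|_{X^{\sigma,\beta}}\lesssim|\phi(0)|_\sigma+A^{-2}\sup_J|f|_\sigma . \tag{3.10}
$$

*Proof.* Multiply the Duhamel formulas for (1.1) by $\eta_A$. By (3.1) and Lemma 3.1, the two components of the resulting map on $X^{1/2,b}\times Y^b$ are bounded by
$$
C|u_0|_{1/2}+CA^{-1}\|w\|\,\|u\|\qquad\text{and}\qquad C\|w_0\|_2+C\|u\|^2 .
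$$
Differences obey the corresponding bounds. For small $c$, the map preserves a set $\{\|u\|\le C'(cA)^{1/2},\ \|w\|\le C''cA\}$. On that set it is a contraction for the norm $A^{-1/2}\|u\|+A^{-1}\|w\|$. This gives existence and Lipschitz dependence in $H^{1/2}\times L^2$.

By (3.7), the operator
$$
\mathcal K\phi=-i\eta_A\int_0^te^{i(t-t')\Delta}(n\phi)\,dt'
$$
has norm at most $1/2$ on $X^{\sigma,\beta}$ for every allowed pair. Since $u=(1-\mathcal K)^{-1}\eta_Ae^{it\Delta}u_0$, the pair $(s,a)$ gives the assertions about $H^s$.

The fixed point commutes with spatial translations. For data in $H^{3/2}\times H^1$, the Lipschitz bound applied to difference quotients gives $\nabla u\in X^{1/2,b}$ and $\nabla w\in Y^b$. So the solution is regular.

For (ii), apply $(1-\mathcal K)^{-1}$ to the function on the left of (3.1), formed with datum $\phi(0)$ and source $1_Jf$. The result satisfies (3.10), because $\|1_Jf\|_{X^{\sigma,0}}\lesssim\sup_J|f|_\sigma$. Its difference $d$ from $\phi$ lies in the restriction of $X^{0,b}$ to $J$, since $n\phi+f\in C(J;L^2)$. As $d=\mathcal Kd$ on $J$, we get $d=0$ there. $\square$

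Solutions are unique. Indeed, take two solutions with the same data in $X^{1/2,\beta}\times Y^\beta$, where we may assume $\beta<3/4$. After multiplication by $\eta_A$, their norms stay bounded as $A\to\infty$, because
$$
\|\eta\,g(\cdot/A^2)\|_{H^\beta}\lesssim\|g\|_\infty+A^{1-2\beta}\|g\|_{\dot H^\beta}.
$$
For large $A$ the contraction estimate, with $\beta$ in place of $b$, shows that they agree on $J_A$.

Every solution is, on compact time intervals, a limit of regular solutions. In particular, mass is conserved. Since $|u|_{1/2}^2\le M(u)+A^{-1}\|u\|_{H^{1/2}}^2$, condition (3.9) holds for $A=C(1+M(u_0)+\|u_0\|_{H^{1/2}}+\|w_0\|_2)$. Hence, if the maximal time $T^*$ is finite,
$$
1+M(u_0)+\|u(t)\|_{H^{1/2}}+\|w(t)\|_2\gtrsim(T^*-t)^{-1/2}. \tag{3.11}
$$

## 4. The regularized energy

In this section $\|w\|_2\le cA$, $\theta\ge1$ and $\kappa=A\theta$. Constants are independent of $\theta$ as well as $A$. Put
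$$
H=-\Delta+n,\qquad G_0=(-\Delta+\kappa^2)^{-1}.
$$

The Sobolev embedding gives $\|f\|_4\lesssim A^{1/2}|f|_{1/2}$. We fix $c$ so small that Proposition 3.3 holds and, by Hölder's inequality,
$$
|nf|_{-1/2}\le\tfrac12A^2|f|_{1/2}. \tag{4.1}
$$
The symbol of $-\Delta+\kappa^2$ is $A^2(\lambda^2+\theta^2-1)\ge A^2\max(\lambda,\theta)^2$. So $H+\kappa^2:H^1\to H^{-1}$ is a positive isomorphism. Also $|nG_0g|_\sigma\le\frac12|g|_\sigma$ for $-3/2\le\sigma\le-1/2$. Therefore $G=(H+\kappa^2)^{-1}=G_0(1+nG_0)^{-1}$ satisfies
$$
|Gg|_{\sigma'}\le2A^{-2}\theta^{\sigma'-\sigma-2}|g|_\sigma,\qquad -\tfrac32\le\sigma\le-\tfrac12,\quad\sigma\le\sigma'\le\sigma+2. \tag{4.2}
$$

Define
$$
v=\kappa^2Gu,\qquad z=u-v=\kappa^{-2}Hv,
$$
$$
E_\theta(u,w)=\min_{g\in H^1}\big\{\kappa^2\|u-g\|_2^2+\mathcal H(g,w)\big\}. \tag{4.3}
$$
Completing the square shows that the minimum is attained at $g=v$, and that
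$$
E_\theta=\kappa^2\|z\|_2^2+\mathcal H(v,w)=\kappa^2\|u\|_2^2-\kappa^4\langle Gu,u\rangle+\tfrac12\|w\|_2^2 . \tag{4.4}
$$
We measure $u$ by the following equivalent norm on $H^{1/2}$:
$$
B_\theta(u)^2=\int\lambda\min(\lambda,\theta)\,|\hat u|^2\,dk .
$$

**Lemma 4.1.** *We have $|v|_1\lesssim B_\theta(u)$, and $|z|_\sigma\lesssim\theta^{\sigma-1}B_\theta(u)$ for $|\sigma|\le1/2$.*

*Proof.* Let $v_0=\kappa^2G_0u$. Then $|v_0|_1\le\|\min(\lambda,\theta)\hat u\|_2\le B_\theta(u)$. Since $v=v_0-G(nv_0)$, (4.1) and (4.2) give $|v|_1\le2|v_0|_1$.

Next, $|z|_{-1}=\kappa^{-2}|Hv|_{-1}\lesssim\theta^{-2}|v|_1$. This gives the bound for the part of $z$ with $\lambda\le\theta$. For the part with $\lambda>\theta$, write $z=u-v$. There $\lambda^\sigma\le\theta^{\sigma-1}(\lambda\theta)^{1/2}\le\theta^{\sigma-1}\lambda$, which bounds both terms. $\square$

**Lemma 4.2.** *Along a regular solution,*
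$$
\frac{d}{dt}E_\theta=\int n_t\,(|v|^2-|u|^2)=-\operatorname{Re}\int n_t\,(2v+z)\bar z, \tag{4.5}
$$
$$
iv_t-Hv=-iG(n_tv),\qquad iz_t-Hz=iG(n_tv). \tag{4.6}
$$

*Proof.* Since $n\in C^1_tL^2$, the operator $G:H^{-1}\to H^1$ is $C^1$ in time, with $G'=-Gn_tG$. We have $iu_t=Hu$, and $G$ commutes with $H$. This gives (4.6). Since $\langle Hu,Gu\rangle$ is real, it also gives
$$
\frac d{dt}\,\kappa^4\langle Gu,u\rangle=-\int n_t|v|^2 .
$$
The wave equation gives $n_t=D\operatorname{Im}w$ and $\frac d{dt}\frac12\|w\|_2^2=-\int n_t|u|^2$. Now (4.5) follows from (4.4) and conservation of mass. $\square$

**Proposition 4.3 (almost conservation).** *Let $(u,w)$ be a regular solution on $[0,T]$ with $\|w(t)\|_2+|u(t)|_{1/2}^2\le cA$ for all $t$. Then for every $\theta\ge1$,*
$$
|E_\theta(T)-E_\theta(0)|\lesssim e_T(\theta)\sup_{[0,T]}B_\theta(u(t))^2,
$$
*where*
$$
e_T(\theta)=A\theta^{\delta-1/2}+T\theta^{4\delta}\big(A^{5/2}\theta^{-1}+A^3\theta^{-3/2}\big).
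$$

*Proof.* Put $B=\sup_{[0,T]}B_\theta(u(t))$.

*Step 1: the source term in (4.6).* In two dimensions $\|fg\|_{H^1}\lesssim\|f\|_{H^1}\|g\|_{H^{1+\delta}}$. By duality, $\|n_tv\|_{H^{-1-\delta}}\lesssim\|w\|_2\|v\|_{H^1}$. Since $\langle k\rangle\le A\lambda$, Lemma 4.1 gives $|n_tv|_{-1-\delta}\lesssim A^{3+\delta}B$. By (4.2),
$$
A^{-2}|G(n_tv)|_\sigma\lesssim A^{\delta-1}\theta^{\sigma+\delta-1}B\le\theta^{\sigma+\delta-1}B,\qquad|\sigma|\le1-\delta .
$$

*Step 2: local bounds.* Let $J=[t_0,t_1]\subset[0,T]$ have length at most $A^{-2}$. Apply Proposition 3.3 with initial time $t_0$, using (4.6), Lemma 4.1 and Step 1. We obtain extensions of $w,v,z$ from $J$ such that
$$
\begin{gathered}
\|w\|_{Y^b}\lesssim A,\qquad \|v\|_{X^{1/2,b}}+\|v\|_{X^{1-3\delta,a}}\lesssim B,\\
\|z\|_{X^{\sigma,b}}\lesssim\theta^{\sigma+\delta-1}B\qquad(|\sigma|\le\tfrac12).
\end{gathered} \tag{4.7}
$$
Let $\zeta(t)$ be a bounded real function supported in $J$. By (4.5) and $n_t=D\operatorname{Im}w$,
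$$
A^2\Big|\int\zeta E_\theta'\,dt\Big|\lesssim\sum_{\phi\in\{v,z\}}\big(|\mathcal T(D(\zeta w),\phi,z)|+|\mathcal T(D(\zeta w),z,\phi)|\big). \tag{4.8}
$$

First take $\zeta=1_J$. By (3.2), (3.8) with $\beta=b$, and (4.7),
$$
|E_\theta(t_1)-E_\theta(t_0)|\lesssim A\theta^{\delta-1/2}B^2. \tag{4.9}
$$
This proves the proposition when $T\le A^{-2}$.

Next let $|J|=A^{-2}$. Fix $0\le\chi\in C_c^\infty((0,1))$ with $\int\chi=1$, and take $\zeta(t)=\chi(A^2(t-t_0))$. In (4.8) apply Lemma 3.2 with $\psi=z$. Use $\sigma=1-3\delta$ when $\phi=v$, and $\sigma=1/2$ when $\phi=z$. By (3.2) and (4.7),
$$
A^2\Big|\int\chi(A^2(t-t_0))E_\theta'(t)\,dt\Big|\lesssim\theta^{4\delta}\big(A^{5/2}\theta^{-1}+A^3\theta^{-3/2}\big)B^2 . \tag{4.10}
$$

*Step 3: averaging.* For $0\le t_0\le T-A^{-2}$ put
$$
\bar E(t_0)=\int\chi(t')\,E_\theta(t_0+A^{-2}t')\,dt'.
$$
Then $|\bar E'(t_0)|$ is the left side of (4.10). The differences $\bar E(0)-E_\theta(0)$ and $\bar E(T-A^{-2})-E_\theta(T)$ are controlled by (4.9). Integrating in $t_0$ completes the proof. $\square$

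## 5. Proofs of the theorems

We use Weinstein's sharp inequality [15]:
$$
\|f\|_4^4\le\frac2{M(Q)}\|f\|_2^2\|\nabla f\|_2^2,\qquad f\in H^1(\mathbb R^2).
$$
Fix $r_0\in(0,1]$ such that balls of radius $r_0$ in $Z$ are Euclidean discs.

**Lemma 5.1.** *Let $m<M(Q)$ and $0<r\le r_0$. If $g\in H^1(Z)$ and $\sup_y\int_{B(y,r)}|g|^2\le m$, then*
$$
\mathcal H(g,w)\ge c_m\big(\|\nabla g\|_2^2+\|w\|_2^2\big)-C_mr^{-2}\|g\|_2^2,
$$
*where $c_m,C_m>0$ depend only on $m$.*

*Proof.* We may assume $m>0$. Choose $\varphi\in C_c^\infty(B(0,1))$ with $0\le\varphi\le1$, so close to the indicator of the disc that
$$
\gamma^2:=\frac{m\int\varphi^2}{M(Q)\int\varphi^4}<1 .
$$
Apply Weinstein's inequality to $\varphi((\cdot-y)/r)\,g$, whose mass is at most $m$, and integrate over $y\in Z$. The cross term vanishes because $\int\varphi\nabla\varphi=0$. We get
$$
\|g\|_4^4\le2\gamma^2\big(\|\nabla g\|_2^2+Cr^{-2}\|g\|_2^2\big).
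$$
Hence
$$
\Big|\int n|g|^2\Big|\le\frac\gamma2\|n\|_2^2+\frac1{2\gamma}\|g\|_4^4\le\gamma\Big(\tfrac12\|w\|_2^2+\|\nabla g\|_2^2+Cr^{-2}\|g\|_2^2\Big).\qquad\square
$$

Both theorems follow from the next estimate.

**Proposition 5.2.** *Let $1/2\le s<1$, $\varepsilon>0$ and $m<M(Q)$. Let $(u,w)$ be a solution on $[0,T]$ with data in $H^s\times L^2$. Suppose that for some $r\in(0,1]$,*
$$
\sup_{0\le t\le T}\ \sup_{y\in Z}\int_{B(y,r)}|u(t)|^2\le m .
$$
*Then*
$$
\sup_{[0,T]}\big(\|u\|_{H^s}^{1/s}+\|w\|_2\big)\le C\big(r^{-1}+(1+T)^{\alpha+\varepsilon}\big).
$$
*The constant depends only on $Z,s,\varepsilon,m$ and an upper bound for $\|u_0\|_{H^s}+\|w_0\|_2$.*

*Proof.* Implicit constants may depend on the quantities just listed. We may assume $r\le r_0$. By approximation, after slightly increasing $m$, we may assume that the solution is regular.

*Choice of parameters.* Let $\nu_0=s/(1-s)\ge1$. Then
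$$
1-\tfrac32\nu_0\le\tfrac12-\nu_0=-1/\alpha .
$$
So we can fix $\nu\in(0,\nu_0)$ close to $\nu_0$, and $\delta$ small, such that
$$
\max\big(\tfrac12-\nu,\ 1-\tfrac32\nu\big)+4\delta\nu\le-\frac1{\alpha+\varepsilon}. \tag{5.1}
$$
This fixes $c$. With a large constant $C_*$ to be chosen, set
$$
A=C_*\big(r^{-1}+(1+T)^{\alpha+\varepsilon}\big),\qquad\Theta=A^\nu,\qquad N=A\Theta .
$$
Implicit constants below are independent of $C_*$. Since $(1+\nu)(1-s)<1$, we have $N^{2-2s}=o(A^2)$ as $A\to\infty$.

Consider the continuous function
$$
P(t)=\|w(t)\|_2^2+\int|k|^{2s}\min(|k|,N)^{2-2s}|\hat u(t)|^2\,dk .
$$
We have $P(0)\lesssim N^{2-2s}$, so $P(0)\le(cA/4)^2$ for large $C_*$. Suppose that $P\le(cA/2)^2$ on some $[0,T']\subset[0,T]$. We show that then $P\le(cA/4)^2$ on $[0,T']$.

*Consequences of the bootstrap assumption.* By conservation of mass,
$$
\int\lambda^{2s}\min(\lambda,\Theta)^{2-2s}|\hat u|^2\,dk\lesssim M(u_0)+A^{-2}P\lesssim1 .
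$$
Because $s\ge1/2$, for $\theta\ge\Theta$ we have
$$
\lambda\min(\lambda,\theta)\le\lambda^{2s}\min(\lambda,\theta)^{2-2s}\le(\theta/\Theta)^{2-2s}\lambda^{2s}\min(\lambda,\Theta)^{2-2s}.
$$
Therefore, on $[0,T']$,
$$
|u|_{1/2}\lesssim1,\qquad B_\theta(u)^2\lesssim(\theta/\Theta)^{2-2s}\quad(\theta\ge\Theta). \tag{5.2}
$$
In particular, Proposition 4.3 applies on $[0,T']$ when $C_*$ is large.

*Coercivity.* Let $\theta\ge\Theta$ and $\kappa=A\theta$. By Lemma 4.1 and (5.2), $\|u-v\|_2\lesssim\Theta^{-1}$. So for large $C_*$, the function $v$ satisfies the hypothesis of Lemma 5.1 with $(m+M(Q))/2$ in place of $m$, and $\|v\|_2\lesssim1$. Using $u=v+z$ and (4.4), we get
$$
\|w\|_2^2+\int\min(|k|,\kappa)^2|\hat u|^2\lesssim\|w\|_2^2+\|\nabla v\|_2^2+\kappa^2\|z\|_2^2\lesssim E_\theta(t)+Cr^{-2}.
$$

*Initial energy.* In (4.3) take $\hat g=1_{|k|\le\kappa}\hat u_0$. Since $\|g\|_4\lesssim\|u_0\|_{H^{1/2}}$,
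$$
E_\theta(0)\le\int\min(|k|,\kappa)^2|\hat u_0|^2+C .
$$

*Summation.* Combine the last two bounds with Proposition 4.3 and (5.2). For $t\le T'$,
$$
\|w(t)\|_2^2+\int\min(|k|,\kappa)^2|\hat u(t)|^2\lesssim\int\min(|k|,\kappa)^2|\hat u_0|^2+r^{-2}+e_T(\theta)\Big(\frac\theta\Theta\Big)^{2-2s}.
$$
Multiply by $(\Theta/\theta)^{2-2s}$ and sum over $\theta=2^j\Theta$, $j\ge0$. Since $0<s<1$,
$$
\sum_{j\ge0}2^{-j(2-2s)}\min(|k|,2^jN)^2\sim|k|^{2s}\min(|k|,N)^{2-2s}.
$$
Every power of $\theta$ in $e_T$ is negative, so (5.1) gives
$$
\sum_{j\ge0}e_T(2^j\Theta)\lesssim e_T(\Theta)\lesssim A+TA^{2-1/(\alpha+\varepsilon)} .
$$
We conclude that
$$
A^{-2}P(t)\lesssim A^{-2}N^{2-2s}+(Ar)^{-2}+A^{-1}+TA^{-1/(\alpha+\varepsilon)} .
$$
The right side tends to $0$ as $C_*\to\infty$, uniformly in $r$ and $T$. Fix $C_*$ so large that $P\le(cA/4)^2$ on $[0,T']$. By continuity, this bound holds on all of $[0,T]$.

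*Conclusion.* We have $\|w\|_2\lesssim A$. By interpolation with the mass, the part of $u$ with $|k|\le N$ has $H^s$ norm $O(A^s)$. The remaining part has $H^s$ norm $O(AN^{s-1})$, which is $O(A^s)$ because $N\ge A$. $\square$

**Proof of Theorem 1.** Mass is conserved, so Proposition 5.2 applies with $m=M(u_0)$ and $r=1$ on every $[0,T]\subset[0,T^*)$. It gives the stated bound, and (3.11) then forces $T^*=\infty$. Negative times follow from the symmetry $(u,w)(t)\mapsto(\bar u,\bar w)(-t)$. Uniqueness, continuity in $H^s\times L^2$ and Lipschitz dependence follow from Section 3, by iterating over finitely many intervals. $\square$

**Proof of Theorem 2.** Suppose the conclusion fails. Then there are $m<M(Q)$ and $t_0<T^*$ such that
$$
\sup_y\int_{B(y,r(t))}|u(t)|^2\le m\qquad\text{for }t_0\le t<T^* .
$$
Since $r$ is nonincreasing, Proposition 5.2 applies on $[t_0,t]$ with radius $r(t)$ and $s=1/2$. It gives
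$$
\|u(t)\|_{H^{1/2}}+\|w(t)\|_2\lesssim r(t)^{-1}=o\big((T^*-t)^{-1/2}\big).
$$
This contradicts (3.11). $\square$
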